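\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip1.cm
\begin{center}
{\huge The Electroweak Valley Singularity\\[2mm] and the Unitarity Limit}
\end{center}
\vskip1.cm
\begin{abstract}
We study the valley method for baryon number violation with the gauge field on
the conformal instanton--antiinstanton valley and the Higgs field at the exact
minimum of its action. For vanishing quartic coupling we obtain the Higgs action
at all separations, as an elementary function minus a controlled remainder. We
prove that the saddle point has a branch point, locate it between about 30 and
46 TeV, and show that it comes too late to keep the cross section suppressed: the
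unitarity limit is crossed analytically at about 21 TeV. For every Higgs mass we
prove a lower bound on the saddle point action, and show that the minimax
holy--grail function has a singularity beyond the unitarity limit. An explicit
example shows that a singularity does not follow from the stationarity of the
vacuum alone.
\end{abstract}
\end{titlepage}

The rate of baryon number violation (BNV) by electroweak instantons carries the
tunneling factor $e^{-2S_I}$, with $S_I=2\pi/\alpha_W$. Ringwald \cite{ring} and
Espinosa \cite{esp} found that the emission of many bosons weakens this
suppression as the collision energy $E$ increases (see Ref.~\cite{ma} for a
review). With exponential accuracy one writes
\begin{equation}
\sigma_{BNV}(E)\sim\exp\left(2S_I F(E)\right),
\end{equation}
and at low energy the holy--grail function $F$ is \cite{kr1,scha}
\begin{equation}
F=-1+\frac98\Bigl(\frac{E}{E_0}\Bigr)^{4/3}-\frac9{16}\Bigl(\frac{E}{E_0}\Bigr)^{2}
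+O\bigl(E^{8/3}\ln E\bigr),\qquad E_0=\frac{\sqrt6\,\pi M_W}{\alpha_W}.
\label{serie}
\end{equation}
We measure lengths in units of $1/M_W$ and actions in units of $2S_I$, and put
\begin{equation}
\eps=E/E_1,\qquad E_1=4\pi M_W/\alpha_W\simeq30\ {\rm TeV}.
\end{equation}

The valley method \cite{kr1,kr2,arma} continues (\ref{serie}) to $\eps\sim1$,
leaving out initial--state corrections. It gives $F$ as the saddle point value of
$\eps R-S_v(R,\rho)$, where $S_v$ is the action of an instanton--antiinstanton
($I\bar I$) pair of separation $R$. As usual we take equal radii $\rho$ and the
most attractive orientation. With the gauge field on Yung's valley
\cite{yung,verb},
\begin{equation}
S_v=S_0(k)+H(R,k),\qquad \xi\equiv\frac R\rho=\frac{2k}{\sqrt{1-k^2}},
\qquad 0<k<1,
\end{equation}
where $S_0$ is the known gauge action and $H$ is the Higgs action.

Khoze and Ringwald \cite{kr2} took for $H$ its value $\rho^2/2$ at infinite
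separation. Their saddle point shrinks to the vacuum, and $F$ reaches zero, at
$E_{KR}=\sqrt{12/5}\,E_1\simeq46$ TeV. Dorey and Mattis \cite{doma} observed that
other choices of valley can make the saddle point bifurcate. Grandy and Mattis
\cite{grandma} found a bifurcation in an $O(3)$ $\sigma$--model, at an energy
where the cross section is still suppressed. Provero \cite{prov} then argued that
any realistic $H$ must produce a singularity which stops the collapse. His
argument gives neither the energy of the singularity nor the sign of $F$ there.
Ans\"atze for the Higgs field of the pair appear in Refs.~\cite{scha,wang}. The
most recent valley estimates that we know of, however, use either $H=\rho^2/2$
\cite{ring2} or, in the work of Khoze and Milne \cite{km}, the expansion due to
Balitsky and Sch\"afer \cite{scha}, whose term of order $\rho^2$ is
\begin{equation}
H=\frac{\rho^2}2\Bigl(1+\frac1{\xi^2}-\frac{12\ln\xi}{\xi^4}+\dots\Bigr).
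\label{BS}
\end{equation}
Neither applies to a strongly overlapping pair.

In this Letter $H$ is the exact minimum of the Higgs action in the valley gauge
field. We prove the following.

\vskip0.2cm\noindent
{\bf (A)} For $M_H=0$, that is without the quartic coupling,
$H=\frac12R^2\mu(k)$ with $\mu=\mu_1-\delta$,
\begin{equation}
\mu_1=\frac{1-k^2}{2(1+k^2)}+\frac34(1-k)^2B(k),\qquad
B=\frac{k-(1-k^2)\artanh k}{k^3}.
\label{mu1}
\end{equation}
The remainder satisfies $0<\delta\le\frac18\min\{(1-k)^2,10(1-k)^4\}$, and
$\mu(0)=7/8$.

\vskip0.2cm\noindent
{\bf (B)} For $M_H=0$ the saddle point is analytic in $E$ up to an energy $E_s$,
where it has a branch point. $F$ vanishes at a lower energy $E_u$, and
\begin{equation}
0.69\,E_1<E_u<0.73\,E_1,\qquad E_1<E_s<E_{KR},\qquad F(E_s)>\tfrac12 .
\label{main}
\end{equation}
There is no real saddle point for $E\ge E_{KR}$.

\vskip0.2cm\noindent
{\bf (C)} For every $M_H$, every real saddle point has $H\ge\eps^2/7$, so that it
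cannot collapse. The minimax value
\begin{equation}
F_{mm}=\inf_k\ \sup_R\ (\eps R-S_v)
\label{mm}
\end{equation}
increases continuously from $-1$ and vanishes between $0.69\,E_1$ and
$1.33\,E_1$. It is attained at finite, nonzero $R$ and $\rho$ whenever
$F_{mm}\le\frac12$. It fails to be analytic at some energy $E\le9E_1$ at which
$F_{mm}>\frac12$.

\vskip0.2cm
These are statements about the valley approximation. A positive $F$ means that the
approximation has failed, not that BNV is observable.

\vskip0.5cm
Let us first see how far general arguments go. The saddle point equations are
\begin{equation}
\eps=\partial_RS_v,\qquad 0=\partial_\rho S_v .
\label{saddle}
\end{equation}
Let $\Gamma$ be the line in the $(R,\rho)$ plane defined by the second equation,
and $W$ the determinant of the Hessian of $S_v$. Along $\Gamma$ we have
$dS_v=\eps\,dR$, and hence
\begin{equation}
dF=R\,d\eps .
\label{dF}
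\end{equation}
The Hessian maps the tangent of $\Gamma$ to $(d\eps,0)$, so $W=0$ wherever
$d\eps=0$.

Suppose, as in Ref.~\cite{prov}, that $\Gamma$ is a regular curve which runs
through $R>0$ from the far--separated pair to the vacuum $R=0$, and that the
vacuum is a minimum with $W>0$. Near this end $S_v\simeq aR^2$ on $\Gamma$, with
$a>0$, and so $F\simeq aR^2$ tends to zero from above. At the other end $F\to-1$.
Therefore $F$ has a positive maximum on $\Gamma$, and $d\eps=0$ there. Under these
hypotheses {\em there is always a singularity with $F>0$}. A singularity can occur
at a suppressed cross section only if it is not the only one.

The hypotheses do not hold in the electroweak theory, however. At $R=0$ the
fields reduce to the vacuum for every $\rho$. The vacuum is thus a whole line of
minima, on which $W=0$, and nothing forces $\Gamma$ to approach it. We give below
an example in which it does not, and no singularity occurs. To decide the
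question one has to compute $H$.

\vskip0.5cm
We use the conformal map to a cylinder, as in Refs.~\cite{yung,verb}. Write a
point of Euclidean space as a quaternion $x=\tau+\bx$, with $r=|\bx|$ and
$\hat\bx=\bx/r$, and set
\begin{equation}
e^tn=(x-c)(x+c)^{-1},\qquad n=\cos\theta+\bn,\qquad\bn=\hat\bx\sin\theta .
\end{equation}
The flat metric is $c^2\Omega^2(dt^2+|dn|^2)$, with
$\Omega=(\cosh t-\cos\theta)^{-1}$. We compute at $c=1$ and restore $c$ by
scaling. With $X=1+|x|^2$,
\begin{equation}
T\equiv\tanh t=-\frac{2\tau}X,\qquad \Omega=\frac X{2\cosh t},\qquad
\bY\equiv\frac{\bn}{\cosh t}=\frac{2\bx}X .
\end{equation}
We shall need the following averages over $n\in S^3$:
\begin{equation}
\langle\Omega\rangle=2e^{-|t|},\qquad
\langle\Omega^2\rangle=\frac{2e^{-|t|}}{|\sinh t|},\qquad
\langle\Omega^2\sin^2\theta\rangle=3e^{-2|t|}.
\label{aver}
\end{equation}
The covariant derivative in the valley is $D=d+s\omega$, where
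$\omega=\bar n\,dn$ and
\begin{equation}
s=\frac12\Bigl(\frac{T+k}{1+kT}-\frac{T-k}{1-kT}\Bigr)=ky^2,\qquad
y=\Bigl(\frac{1-T^2}{1-k^2T^2}\Bigr)^{1/2}\le1 .
\label{prof}
\end{equation}
The two terms are pseudoparticles of radius $\rho=c\sqrt{1-k^2}$ centered at
$\tau=\pm ck$, so $R=2ck$. Dots will denote $\partial_t$ and primes
$\partial_k$. The profile obeys
\begin{equation}
T\dot y=y^3-y,\qquad \ddot y=y-2(1+k^2)y^3+3k^2y^5 .
\label{yeq}
\end{equation}

With $w=k+1/k$, the gauge action \cite{kr2,verb} is
\begin{align}
S_0&=\frac34\int dt\,\bigl[\dot s^2+4s^2(1-s)^2\bigr]\nonumber\\
&=1-\frac32(w-2)\bigl[w-1-(w-2)(w+1)\artanh k\bigr].
\label{S0}
\end{align}
Since $\ddot s=4s-6ws^2+8s^3$, we have $S_0'=3(w-2)\,\partial_k\int s^3dt$.
Expanding in $k$,
\begin{equation}
S_0'=\frac{6k(1-k)}{1+k}\,Q,\qquad
Q=1+3(1-k^2)\sum_{l\ge0}\frac{k^{2l}}{(2l+1)(2l+5)} .
\label{S0p}
\end{equation}
In $Q=\frac85-\frac{16}{35}k^2-\dots$ all coefficients after the first are
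negative, and they add up to $-\frac35$. Hence
\begin{equation}
\frac85-\frac35k^2\le Q\le\frac85-\frac{16}{35}k^2,\qquad
\frac{S_0''}{S_0'}\le\frac1k-\frac2{1-k^2}-\frac{4k}7 .
\label{Qb}
\end{equation}

The Higgs doublet, divided by its vacuum value, is a quaternion $\Phi$, and
\begin{equation}
H=\frac1{8\pi^2}\inf_\Phi\int d^4x\Bigl[|D\Phi|^2
+\frac{M_H^2}{4M_W^2}\bigl(|\Phi|^2-1\bigr)^2\Bigr].
\label{Hdef}
\end{equation}
The boundary condition is $\Phi\to1$. More precisely, after the gauge rotation
$\Phi\to e^{k\bY}\Phi$ the gauge field is $O(|x|^{-3})$, and in that gauge we
require $\Phi-1\in L^4$ and finite action. Let $K[\Phi]=\int|D\Phi|^2d^4x$ at
$c=1$. For $M_H=0$ scaling gives
\begin{equation}
H=\tfrac12R^2\mu,\qquad \mu=\frac{\inf K}{16\pi^2k^2}.
\end{equation}

To prove (A) we look for a field which nearly solves $D^2\Phi=0$. Let $i_a$ be
the quaternion units, $\nabla_a$ the vector fields on $S^3$ with
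$\nabla_an=ni_a$, and ${\cal D}=i_a\nabla_a$. The operator ${\cal D}$ is
symmetric, with $(1-{\cal D})^2=1-\nabla^2$ and ${\cal D}\ln\Omega=-\Omega\bn$.
By conformal covariance $-D^2\Phi=\Omega^{-3}L(\Omega\Phi)$, where
\begin{equation}
L=-\partial_t^2+V,\qquad V=\nu^2+2(\nu-1)s+3s^2,\qquad \nu=1-{\cal D}.
\label{L}
\end{equation}
For $\Phi=f(t)+g(t)\bar n$ one has $D_a\Phi=i_a[sf-(1-s)g\bar n]$. Using
$\cos\theta=\cosh t-\Omega^{-1}$ one then finds
\begin{align}
\Omega^{-1}L(\Omega\Phi)={}&-\ddot f+(3s^2-2s)f
+\bigl[-\ddot g+(1-s)(1-3s)g\bigr]\bar n\nonumber\\
&+2\Omega\bigl[\dot f\sinh t+sf\cosh t-(1-s)g\bigr]\nonumber\\
&+2\Omega\bigl[\dot g\sinh t+(1-s)g\cosh t-sf\bigr]\bar n .
\end{align}
Take $f=(1-k)y\cosh t$ and $g=ky$, a form suggested by the scalar propagator in
the field of one instanton \cite{bccl}. By (\ref{yeq}) the last two lines vanish,
and the first equals $-2k(1-k)^2y^3(\cosh t-\bar n)$. Now
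$\Omega(\cosh t-\bar n)=1+\Omega\bn$ and $Ly=2(1+k^2)y^3$, so the real part of
the error can be removed exactly. With $\kappa=k(1-k)^2/(1+k^2)$, the field
\begin{equation}
\Phi_1=f+g\bar n+\frac{\kappa y}\Omega
=\frac{X-2k+2\kappa-2k\bx}{\sqrt{X^2-4k^2\tau^2}}
\end{equation}
satisfies
\begin{equation}
L(\Omega\Phi_1)=J\equiv-2k(1-k)^2y^3\,\Omega\bn .
\label{J}
\end{equation}
At infinity $|\Phi_1|^2\simeq1-4(k-k^2-\kappa)/|x|^2$. Integration by parts and
(\ref{aver}) give
\begin{equation}
K[\Phi_1]=8\pi^2(k-k^2-\kappa)+12\pi^2k^2(1-k)^2\int y^4e^{-2|t|}dt .
\end{equation}
The last integral equals $B$, so $K[\Phi_1]=16\pi^2k^2\mu_1$. Since $K$ is
quadratic,
\begin{equation}
\inf K=K[\Phi_1]-(J,L^{-1}J),
\label{inf}
\end{equation}
with the scalar product of the cylinder.

\vskip0.5cm
We need to control the last term of (\ref{inf}) together with two of its
derivatives. Up to a function of $t$,
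\begin{equation}
\ln\Omega=\sum_{m\ge2}b_m\frac{\sin m\theta}{\sin\theta},\qquad
b_m=\frac{e^{-(m-1)|t|}}{m-1}-\frac{e^{-(m+1)|t|}}{m+1}>0 .
\end{equation}
The $m$-th harmonic has $\nu^2=m^2$. It is real, so the mean value of ${\cal D}$
in it vanishes, and a fraction $(1+1/\nu)/2$ of its squared norm lies in each of
$\nu=\pm m$. Applying ${\cal D}$ turns these fractions into the weights
$w_\nu=(\nu^2-1)(1-1/\nu)/2$. Write
\begin{equation}
[h]=4\sum_{|\nu|\ge2}w_\nu\int h_\nu\,dt,\qquad
j_\nu=y^3b_{|\nu|},\qquad \psi_\nu=L_\nu^{-1}j_\nu ,
\end{equation}
where $L_\nu$ is the one--dimensional operator (\ref{L}). Then
\begin{equation}
\delta=\tfrac18(1-k)^4Z,\qquad Z=[j\psi]=[\psi L\psi]\ge[V\psi^2].
\end{equation}

For $\nu\ge2$ we have $V\ge\nu^2$. For $\nu=-m\le-2$ the derivative
$V_s\equiv\partial V/\partial s=2\nu-2+6s$ is negative, so $V$ is smallest at
$s=k$. In both cases
\begin{equation}
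V\ge\vartheta m^2,\qquad \vartheta=\tfrac14\bigl[1+3(1-k)^2\bigr],
\label{theta}
\end{equation}
because at $s=k$ and $\nu=-m$ the difference is
$\frac14k(m-2)[6m+4-3k(m+2)]\ge0$. In particular $L\ge1$. The operator $L$
depends analytically on $k$ through a relatively bounded term, and $J$ is
analytic in $k$ and square integrable. Thus $\mu$ is analytic for $0\le k<1$.

At $k=0$ the operator is free, and the source $J/k$ corresponds to $-16\bx/X^3$
in flat space. Up to a sign this is the divergence of the one--form $4\,d\bx/X^2$,
whose squared norm is $8\pi^2$. By $O(4)$ symmetry one quarter of that is
longitudinal. Hence $(J,L^{-1}J)/k^2\to2\pi^2$, which gives $Z(0)=1$ and
$\mu(0)=7/8$.

By (\ref{theta}), $\vartheta Z\le[j(m^2-\partial_t^2)^{-1}j]$. The free kernel is
positive, so by (\ref{prof}) the right side is a power series in $k^2$ with
nonnegative coefficients. It equals 1 at $k=0$. At $k=1$ it is at most
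\[
4\sum_{m\ge2}\Bigl(1-\frac1{m^2}\Bigr)\int b_m^2dt
\le4\Bigl(2\zeta(3)-\frac{13}8\Bigr)-\frac{19}{27}<\frac52 ,
\]
since $\int b_m^2dt=(m-1)^{-3}+(m+1)^{-3}-2/(m^3-m)$. It is therefore at most
$1+\frac32k^2$, and
\begin{equation}
Z\le\frac{4+6k^2}{1+3(1-k)^2}\le\min\Bigl\{10,\frac1{(1-k)^2}\Bigr\}.
\label{Z0}
\end{equation}
The last step uses $6k(1-k)^2\le2-k$. This proves (A). Expanding (\ref{mu1}) at
large separation,
\begin{equation}
H=\frac{\rho^2}2\Bigl(1+\frac1{\xi^2}-\frac{12\ln\xi+2}{\xi^4}
+\frac{48\ln\xi}{\xi^6}+O(\xi^{-6})\Bigr),
\end{equation}
which reproduces (\ref{BS}) and adds two terms to it. In the opposite limit
$H\simeq\frac7{16}R^2$, independently of $\rho$.

We turn to the derivatives. From (\ref{prof}),
\begin{equation}
0\le\frac{j'}j\le\frac{3k}{1-k^2},\qquad 0\le s'\le\frac1{1-k^2},\qquad
0\le s''\le\frac{2s'}{1-k}.
\label{sb}
\end{equation}
Moreover $\ln j$ is convex in $k$, and $s'\le1$ for $k\le\frac12$. For
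$|\nu|\ge2$ we have $V\ge1+V_s^2/12$ and $V\ge V_s$, so that
$-\sqrt3\le V_s/V\le1$.

Since $0<V_{-m}\le V_m$, the maximum principle gives $\psi_{-m}\ge\psi_m\ge0$.
As $V_s<0$ for $\nu=-m$, at each $t$ we get
\begin{equation}
\sum_{\nu=\pm m}w_\nu V_s\psi_\nu^2\le(m^2-1)(6s-4)\psi_m^2\le0
\qquad(k\le\tfrac12).
\label{pair}
\end{equation}
Insert these facts in $Z'=2[j'\psi]-[V_ss'\psi^2]$. The result is
\begin{equation}
-\frac1{1-k^2}\le\frac{Z'}Z\le\frac{\sqrt3+6k}{1-k^2},\qquad
\text{and}\quad Z'\ge0,\ \ Z\ge1\quad\text{for }k\le\tfrac12 .
\label{Z1}
\end{equation}

For the second derivative, freeze $\psi$ at a given $k$. At neighbouring values
$Z\ge[j\psi]^2/[\psi L\psi]$, with equality at the given one. The numerator is
log--convex in $k$, because $j$ is and $\psi\ge0$. Therefore
\[
(\ln Z)''\ge-\bigl[(6s'^2+V_ss'')\psi^2\bigr]/Z .
\]
For $k\le\frac12$ we drop $V_ss''$ by (\ref{pair}), and use $s'\le1$ and
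$V\ge4(1-k)^2$. For $k\ge\frac12$ we use $6s'^2+V_ss''\le6V/(1-k^2)^2$. This
follows from (\ref{sb}), with $V\ge1$, $V_s<0$ if $\nu<0$ and $V\ge4$, $V_s\le V$
if $\nu>0$. Thus $(1-k)^2(\ln Z)''$ is at least $-\frac32$ in the first range and
$-\frac83$ in the second. With $\delta''\ge\delta\,(\ln\delta)''$ and (\ref{Z0}),
(\ref{Z1}) we conclude that
\begin{equation}
\begin{array}{lll}
0<-\delta'\le\frac12(1-k),\quad&-\delta''\le\frac{11}{16}\quad&(k\le\frac12),\\[2mm]
0<-\delta'\le\frac7{12}(1-k),\quad&-\delta''\le\frac56&(k\ge\frac12).
\end{array}
\label{db}
\end{equation}

\vskip0.5cm
We can now prove (B). The series $B=\sum_{l\ge0}2k^{2l}/[(2l+1)(2l+3)]$ gives
\begin{equation}
\frac23\le B\le\frac{2+k^2}3,\qquad
\frac{4k}{15}\le B'\le\frac{4k}{15(1-k^2)},\qquad B''\le\frac4{15(1-k)^2}.
\label{Bb}
\end{equation}
Put $p=-\mu'$. From (\ref{mu1}), (\ref{db}) and (\ref{Bb}),
\begin{align}
p&\ge\frac{2k}{(1+k^2)^2}+(1-k)\times
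\begin{cases}\frac12-\frac{k}{5(1+k)}\ \bigl(\ge\frac{13}{30}\bigr)&(k\le\frac12)\\[1mm]
\frac3{10}&(k\ge\frac12)\end{cases}
\label{plow}\\
p&\le-\mu_1'\le\frac{2k}{(1+k^2)^2}+\frac32(1-k)B-\frac15k(1-k)^2,
\label{pup}\\
\mu''&\le\frac{6k^2-2}{(1+k^2)^3}+\frac{12-8k+13k^2}{10}+
\begin{cases}\frac{11}{16}&(k\le\frac12)\\[1mm]\frac56&(k\ge\frac12)\end{cases}
\label{mupp}
\end{align}
In particular $p>0$ everywhere. In the variables $(R,k)$ the equations
(\ref{saddle}) read $\eps=R\mu$ and $S_0'=\frac12R^2p$. All the real saddle
points therefore lie on a single curve,
\begin{equation}
\eps^2=\frac{2S_0'\mu^2}p,\qquad R=\frac\eps\mu,\qquad F=\frac{S_0'\mu}p-S_0 .
\label{curve}
\end{equation}
The energy is analytic in $k$ and tends to zero at both ends. The end $k\to1$ is
the low--energy regime (\ref{serie}). For $k\to0$ one has $R\sim k^{1/2}$ and
$\rho\sim k^{-1/2}$, so $\Gamma$ approaches the vacuum only at infinite size.

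The turning points of the energy are the zeros of
\begin{equation}
\Lambda\equiv(\ln\eps^2)'=\frac{S_0''}{S_0'}-\frac{2p}\mu+\frac{\mu''}p .
\end{equation}
We claim that there are none for $k\ge0.3$. In this range the bound (\ref{Qb}) on
$S_0''/S_0'$ decreases with $k$ and the bound (\ref{mupp}) increases. The bounds
(\ref{plow}), with the constants $\frac{13}{30}$ and $\frac3{10}$, are concave.
Finally $\mu$ decreases and is at most $\mu_1$, or $\mu_1-(1-k)^4/8$ if
$k\le\frac12$. So it is enough to evaluate these expressions at the endpoints of
four intervals:
\begin{center}
\begin{tabular}{c|cccc|c}
$k$&$S_0''/S_0'\le$&$p\ge$&$\mu\le$&$\mu''\le$&$\Lambda\le$\\ \hline
$[0.3,0.4]$&$0.97$&$0.80$&$0.64$&$1.11$&$-0.14$\\
$[0.4,0.5]$&$-0.10$&$0.80$&$0.64$&$1.56$&$-0.65$\\
$[0.5,0.7]$&$-0.95$&$0.72$&$0.43$&$2.40$&$-0.96$\\
$[0.7,1)$&$-2.89$&$0.50$&$0.24$&$3.04$&$-0.97$
\end{tabular}
\end{center}
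Since $\eps$ vanishes at both ends, $\Lambda$ does have a zero, and its largest
zero $k_s$ lies below $0.3$. The low--energy saddle point is analytic up to
$E_s=E_1\eps(k_s)$. There $k(E)$ has an algebraic branch point, and so has
$R=\eps/\mu$, because $p\ne0$.

Both $\eps$ and $F$ increase as $k$ decreases to $k_s$, so their values at
$k=0.3$ are lower bounds for those at $k_s$. At $k=0.3$ we have
$B=0.67915\ldots$ and $\mu_1=0.66702\ldots$, and (\ref{pup}) gives
$-\mu_1'/\mu_1<1.783$. By (\ref{Z1}), $-\delta'/\delta>1.83$, so that also
$p/\mu<1.783$. Furthermore $S_0'>1.498$, $S_0<0.29$ and $\mu>0.605$. Hence
$S_0'\mu/p>0.84$, and
\begin{equation}
F>0.55,\qquad\eps^2>1.01 .
\end{equation}

For the upper bound on the energy, the table leaves only $k\le0.3$ to consider.
There (\ref{plow}) gives $p\ge\frac12+k$, since $2/(1+k^2)^2\ge2-4k^2$. It
follows that $\mu\le\frac78-\frac k2$ and $\mu^2\le\frac{49}{64}(1-k)$. With
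$Q\le\frac85$,
\begin{equation}
\eps^2\le\frac{147}5\,\frac{k(1-k)^2}{(1+k)(1+2k)}<\frac{12}5 .
\end{equation}
The last inequality says that $4-37k+106k^2-49k^3>0$. For $k\le0.3$ this
polynomial is at least $4-37k+91k^2$, which has no real root. Thus every real
saddle point has $E<E_{KR}$.

It remains to locate $E_u$. By (\ref{curve}), $(S_0\mu)'=pF$, and $\eps^2=2S_0\mu$
when $F=0$. Therefore
\begin{equation}
(E_u/E_1)^2=\max_{k\ge0.3}2S_0\mu .
\end{equation}
At $k=\frac12$,
\begin{equation}
0.5959<S_0<0.596,\qquad0.4007<\mu<0.425,
\label{half}
\end{equation}
so the maximum exceeds $0.69^2$. Let $u=|k-\frac12|$. Equations (\ref{S0p}),
(\ref{Qb}), (\ref{pup}) and the table give
\[
\begin{array}{ll}
S_0\mu\le(0.596-1.4u)(0.425+1.4u)&\text{on }[0.3,0.5],\\
S_0\mu\le(0.596+1.49u)(0.425-0.72u)\quad&\text{on }[0.5,0.7],
\end{array}
\]
while $S_0\mu\le0.24$ for $k\ge0.7$. In all cases $2S_0\mu<0.53<0.73^2$, and (B)
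is proved.

\vskip0.5cm
The existence of the singularity rests on the inequality $p>0$, which is a
dynamical property of the Higgs field. To see that it is not automatic, keep
$M_H=0$ and evaluate the same Lagrangian on $\Phi_1+k\lambda(k)\,y/\Omega$. By
(\ref{J}) there is no cross term, and $\mu$ is replaced by
\[
\tilde\mu=\mu_1+\lambda^2(y,Ly)/16\pi^2 .
\]
Any smooth $\tilde\mu>\mu_1$ is obtained in this way. The fields tend smoothly to
the vacuum as $R\to0$, and the action is stationary there.

Choose $\tilde\mu=(1+\eta)/(\eta^2+\frac12)$, with $\eta=\xi^2$. For $\eta\le1$
we have $\tilde\mu>1\ge\mu_1$. For $\eta\ge1$ the bounds $B\le1$ and
$(1-k)^2\le4/[\eta(\eta+4)]$ give
\[
\eta\mu_1\le\frac\eta{\eta+2}+\frac3{\eta+4}
=1+\frac{\eta-2}{(\eta+2)(\eta+4)}<\eta\tilde\mu ,
\]
so the choice is allowed. It has the correct first two terms in (\ref{BS}), and
hence reproduces the terms displayed in (\ref{serie}). Its saddle points satisfy
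\begin{equation}
\eps^2=\frac{2\,dS_0/d\eta}{1-\frac32(1+\eta)^{-2}},\qquad
\frac{dS_0}{d\eta}=\frac34(1-k)^3(1+k)\,Q .
\end{equation}
The numerator decreases with $\eta$ and the denominator increases. As $\eta$ goes
from $\infty$ down to $\sqrt{3/2}-1$, the energy rises from 0 to $\infty$ with
nonzero derivative. This model has no singularity at any positive energy,
although its action comes from the true Lagrangian.

\vskip0.5cm
We come to arbitrary $M_H$. Dropping the potential in (\ref{Hdef}) bounds $H$
from below, and any field with $|\Phi|=1$ bounds it from above. We shall show
that
\begin{equation}
\tfrac12R^2\mu\le H\le\tfrac12R^2\mu_+,\qquad
\mu_+(k)\le\frac78-\frac k{30},\qquad\lim_{k\to1}\mu_+=0,
\label{sand}
\end{equation}
with $\mu_+$ independent of $M_H$. The two bounds agree at $k=0$.

Take $\Phi=e^{-\gamma\hat\bx}$ with $\gamma=\gamma(\tau,r)$. Then
$|D\Phi|^2=|d\gamma-s\,d\theta|^2+2P/r^2$, where
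\begin{equation}
P=(1-s)\sin^2\gamma+s\sin^2(\theta-\gamma)-s(1-s)\sin^2\theta .
\end{equation}
The linearized density $|s\omega-d(\gamma\hat\bx)|^2$ has the same form, with $P$
replaced by $P_0=\gamma^2-2s\gamma\sin\theta\cos\theta+s^2\sin^2\theta$, and
\[
P_0-P=\gamma^2-\sin^2\gamma+2s\sin\theta\,
\bigl[\sin\theta\sin^2\gamma-\cos\theta\,(\gamma-\sin\gamma\cos\gamma)\bigr].
\]
Suppose that $0\le\gamma\le\alpha\sin\theta$ with $\alpha\le1$. We use
$\sin^2\gamma\ge\gamma^2-\gamma^4/3$ and
$0\le\gamma-\sin\gamma\cos\gamma\le2\gamma^3/3$, together with
$\alpha\sin^2\theta+2|\cos\theta|\le2$. They give
\begin{equation}
|D\Phi|^2\le|s\omega-d(\gamma\hat\bx)|^2
-4\Bigl(1-\frac{2\alpha}3\Bigr)\frac{s\gamma^2\sin^2\theta}{r^2}.
\label{comp}
\end{equation}
The substitution $(s,\gamma)\to(1-s,\theta-\gamma)$ leaves $|D\Phi|^2$ unchanged,
so (\ref{comp}) also holds in these variables.

Two one--forms will appear. The first is
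\[
U_0=(1-T^2)\omega-d\bY=-4(d\bx+\bx\times d\bx)/X^2 ,
\]
with flat norm $\|U_0\|^2=16\pi^2$. The second is its transverse part,
\[
U_1=(1-T^2)\omega-d(\sigma\bx),\qquad
\sigma=\frac{2(|x|^2-\ln X)}{|x|^4},\qquad\frac1X\le\sigma\le\frac2X .
\]
The longitudinal part was found above to contribute $2\pi^2$, so
$\|U_1\|^2=14\pi^2$. For an even function $\Delta(T)$ with $0\le\Delta\le T^2$,
Eq.~(\ref{aver}) gives the flat scalar products
\begin{align}
\|\Delta\omega\|^2&=24\pi^2\int_0^1\frac{\Delta^2\,dT}{T(1+T)}\le3.37\pi^2,
\nonumber\\
2(U_0,\Delta\omega)&=48\pi^2\int_0^1\Delta\,\frac{1-T}{1+T}\,dT\le2.55\pi^2,
\label{ints}\\
2(U_1,\Delta\omega)&\le24\pi^2\int_0^1\Delta\Bigl(\frac{1-T}T+\frac{1-T}{1+T}\Bigr)dT
\le5.28\pi^2 .\nonumber
\end{align}
For the last line, note that the divergence of $\Delta\omega$ is
$-2\Delta\bn/\Omega$. Hence $\sigma\ge1/X$ implies
$(d(\sigma\bx),\Delta\omega)\ge\frac12(d\bY,\Delta\omega)$.

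For $k\le\frac23$ choose $\gamma=k\sigma r$, so that $\alpha=k$. Then
$s\omega-d(\gamma\hat\bx)=k(U_1+k^2\Delta\omega)$ with $\Delta=T^2y^2$. In the
last term of (\ref{comp}) we use $s\sin^2\theta\ge k|\bY|^2$ and
\[
4\int|\bY|^2\sigma^2d^4x=48\pi^2\int_0^\infty\frac{[u-\ln(1+u)]^2}{u^2(1+u)^2}\,du
=48\pi^2[5-4\zeta(3)]>9.2\pi^2 .
\]
The result is
\[
\frac K{\pi^2k^2}\le14+5.28k^2+3.37k^4-9.2k\Bigl(1-\frac{2k}3\Bigr)\le14-0.59k .
\]
For $k>\frac23$ choose $\theta-\gamma=(1-k)|\bY|$ and use the second form of
(\ref{comp}). Now $K\le\|(1-k)U_0+\Delta\omega\|^2$ with
$\Delta=k(1-y^2)+(1-k)T^2\le T^2$, and so
\[
K/\pi^2\le16(1-k)^2+2.55(1-k)+3.37<6 .
\]
As $k\to1$ we have $\Delta\to0$, and $K\to0$ by dominated convergence. In both
ranges $\mu_+=K/(16\pi^2k^2)$ satisfies (\ref{sand}).

We now deduce (C). At fixed $k$, scaling shows that $H$ is an infimum of
functions $aR^2+bR^4$ with $a,b\ge0$. So $H/R^2$ does not decrease with $R$, and
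$H/R^4$ does not increase. At a solution of (\ref{saddle}) it follows that
\[
\eps R=R\,\partial_RH\big|_k\le4H\le\tfrac74R^2 .
\]
Hence $R\ge4\eps/7$ and $H\ge\eps R/4\ge\eps^2/7$.

Next let $G_\eps(k)=\sup_R(\eps R-S_v)$. This is the exponent left by the real
integration over the overall size of the pair, and $F_{mm}=\inf_kG_\eps$. By
(\ref{sand}) the supremum is attained at a finite $R>0$, and
\begin{equation}
\frac{\eps^2}{2\mu_+}-S_0\le G_\eps\le\frac{\eps^2}{2\mu}-S_0 .
\label{G}
\end{equation}
When $\eps$ is multiplied by $\beta\ge1$, the quantity $G_\eps+S_0\ge4\eps^2/7$
is multiplied by a factor between $\beta$ and $\beta^2$, by the monotonicity of
$H/R^2$. So $F_{mm}$ is continuous and strictly increasing. By (\ref{G}) it tends
to $-1$ as $\eps\to0$, and with (\ref{half}),
\begin{equation}
\frac47\eps^2-1\le F_{mm}\le\frac{\eps^2}{0.8014}-0.5959 .
\label{Fb}
\end{equation}
This places its zero between $\eps=0.69$ and $\eps=1.33$.

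Equation (\ref{G}) also shows that $G_\eps\to\infty$ for $k\to1$ and
$G_\eps\to4\eps^2/7$ for $k\to0$. In the gauge used below (\ref{Hdef}) the
admissible fields do not depend on $k$, and the action of each is continuous in
$k$. Thus $H$ is upper semicontinuous and $G_\eps$ is lower semicontinuous. The
infimum is therefore attained at some $0<k<1$ whenever $F_{mm}<4\eps^2/7$. By
(\ref{Fb}) this condition holds for $\eps^2\le\frac78$. For larger $\eps$ it holds
as long as $F_{mm}\le\frac12$.

Finally, (\ref{sand}) gives $1/(2\mu_+)\ge\frac47+\frac{16}{735}k$, and
(\ref{S0p}) gives $S_0\le1.65k$. For $\eps\ge9$ we then have
$G_\eps>4\eps^2/7$ at every $k$, and $F_{mm}=4\eps^2/7$ identically. Consider the
smallest energy above which this identity holds. It has $\eps^2>\frac78$, so
$F_{mm}>\frac12$ there. Analyticity at that energy would extend the identity
below it. Hence $F_{mm}$ is singular there, which completes the proof of (C).

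\vskip0.5cm
To sum up, solving for the Higgs field removes the collapse of the Khoze--Ringwald
saddle point and produces a singularity, as Provero expected. For $M_H=0$ we have
also settled the question left open in Ref.~\cite{prov}: unlike in the $O(3)$
model of Ref.~\cite{grandma}, the first singularity lies beyond the unitarity
limit. The Higgs interaction in fact lowers the energy at which that limit is
reached by more than a factor of two. We close with three remarks.

\vskip0.3cm\noindent
(i) For $M_H>0$ our results are weaker than for $M_H=0$. They concern the minimax
(\ref{mm}), and we have not excluded further singularities below $E_u$. The bound
$9E_1$ is crude. For $M_H=0$ we have not shown that $k_s$ is the only zero of
$\Lambda$.

\vskip0.3cm\noindent
(ii) As in Refs.~\cite{kr2,ring2}, the gauge field has been held on the conformal
valley. Its response to the Higgs current is not parametrically small at
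$\eps\sim1$, and the numbers in (\ref{main}) refer to this choice of valley. There
is no conflict with the exponential suppression found numerically in
Ref.~\cite{blrrt}, or with the estimate $F\lesssim-0.70$ of Ref.~\cite{km}, since
both include the effects of the initial state. What (B) shows is that the valley
singularity is no substitute for those effects.

\vskip0.3cm\noindent
(iii) It was suggested in Ref.~\cite{prov} that the singularity, by limiting the
$I\bar I$ overlap, reduces the danger of counting processes which conserve baryon
number. Guida, Konishi and Magnoli \cite{gkm} found that fermion levels in the
valley cease to cross zero for $R/\rho<\sqrt{4/3}$, that is for $k<\frac12$. For
$M_H=0$ the singularity has $k_s<0.3$, or $R/\rho<0.63$. The saddle point thus
passes analytically into the region without level crossing, and its analyticity
does not guarantee that the computed cross section is the anomalous one.

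\end{document}
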